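# A short proof of the standard module conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a standard module of a quasi-split $p$-adic group is irreducible whenever its Langlands quotient is generic. The proof of Heiermann and Muić rests on a residue calculus in several variables. We obtain what is needed from the Plancherel formula, evaluated on one sequence of test functions. The regularity of local coefficients, which they assume, is then derived without case analysis.

Throughout, $G$ is the group of rational points of a connected quasi-split reductive group over a finite extension $F$ of $\mathbb Q_p$, with residue field of order $q$. Standard parabolic subgroups $P=MU$ refer to a fixed Borel subgroup $B=TU_0$. The split center of $M$ is $T_M$, and $\Sigma(P)$ is the set of reduced roots of $T_M$ in $U$. A root $\alpha\in\Sigma(P)$ determines a Levi subgroup $M_\alpha$ in which $M$ is maximal.

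Let $a_M^*=a_G^*\oplus a_M^{G*}$ be the real span of the rational characters of $M$, and let $a_M^{*+}$ be its open positive chamber. These spaces carry a scalar product invariant under the absolute Weyl group. The twist of a representation $\tau$ of $M$ by $|\nu|_F$, for $\nu\in a^*_{M,\mathbb C}$, is written $\tau_\nu$. Normalized induction and the normalized Jacquet functor are $i_P^G$ and $j_P^G$. Tempered and discrete series representations are understood to be irreducible and unitary. A superscript indicates the ambient group.

For $\tau$ tempered and $\nu\in a_M^{*+}$, the standard module $i_P^G\tau_\nu$ has a unique irreducible quotient $J(\tau,\nu)$. For generic $\tau$, Casselman and Shahidi [CSh] conjectured:

> *The representation $J(\tau,\nu)$ is generic exactly when $i_P^G\tau_\nu$ is irreducible.*

Heiermann and Muić [HM] proved this under a regularity hypothesis on local coefficients, which follows from Shahidi's tempered $L$-function conjecture. Their main input is the order of the pole of Harish-Chandra's $\mu$-function at the supercuspidal support of a discrete series representation. That result comes from a long spectral decomposition [H1], together with a bound of Opdam [O].

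Heiermann and Opdam [HO] removed the hypothesis, using [H1] again, the Iwahori-spherical case [MSh], and an inspection of Levi subgroups of corank two. The same inputs serve in positive characteristic [CHL]. Solleveld [So] has proved the stronger generalized injectivity conjecture by means of graded Hecke algebras and perverse sheaves.

None of these results is used here. The simplification is in section **2**, which computes the order of the pole directly. A suitable test function is invisible to all terms of the Plancherel formula except the discrete series and one family of corank one, so only residues in one variable occur. Section **4** deduces the conjecture along the lines of [HM] and [M].

Sections **1**, **2** and **4** form a complete proof of the theorem of [HM] under its original hypothesis. Section **3** shows that the hypothesis always holds, and may be skipped by a reader who assumes it.

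---

**1.** We collect the classical facts that will be used.

**1.1** If $J(\tau',\nu')$ is a subquotient of the standard module $i_P^G\tau_\nu$, then $\nu'\le\nu$ in the dominance order, with equality only for $J(\tau,\nu)$ [BW, XI.2.13]. The standard modules form a basis of the Grothendieck group $R(G)$ of representations of finite length. Only standard modules with the same supercuspidal support as an irreducible $\pi$ occur in the expansion of $\pi$.

Every tempered representation is a summand of one induced from the discrete series of a standard Levi subgroup. Inducing a tempered representation from a proper parabolic subgroup gives a direct sum of tempered representations, none of them in the discrete series [W, III.4.1].

**1.2** Let $\tau$ be a tempered representation of $M$. The intertwining operator $J_{\overline P|P}(\tau_\nu)$ is holomorphic at each $\nu\in a_M^{*+}$, and its image there is $J(\tau,\nu)$ [W, IV.2], [BW, XI.2]. Up to a positive constant, $\mu(\tau,\nu)$ is the inverse of the scalar $J_{P|\overline P}J_{\overline P|P}$. It is a rational function, invariant under conjugation and under twisting by unramified characters of $G$. For $\tau$ in the discrete series it is regular on the unitary axis [W, IV.3, V.2.1].

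Suppose that $\tau\subseteq i_{Q\cap M}^M\sigma$, with $Q=NV\subseteq P$ and $\sigma$ supercuspidal. Restricting and factorizing the intertwining operators [W, IV.1, IV.3] gives, up to a constant,

$$\mu(\tau,\nu)=\prod_{\alpha\in\Sigma(Q)-\Sigma(Q\cap M)}\mu^{N_\alpha}(\sigma,\nu).\tag{1}$$

The factor indexed by $\alpha$ depends only on $\langle\nu,\alpha^\vee\rangle$.

Let $\operatorname{ord}$ denote the order of the pole at $z=0$, zeros being counted negatively. For an irreducible representation $\pi$ of $G$ with supercuspidal support $(N,\sigma)$, put

$$o^G(\pi)=\sum_{\alpha\in\Sigma(Q)}\operatorname{ord}\,\mu^{N_\alpha}(\sigma,z\alpha),\qquad rk^G(\pi)=\dim a_N^{G*}.$$

Both numbers depend only on the conjugacy class of $(N,\sigma)$. Suppose that $\pi$ has the same supercuspidal support as $\tau_\nu$, and take any $\xi\in a_M^{*+}$. No root in (1) is orthogonal to $\xi$, so

$$o^G(\pi)=o^M(\tau)+\operatorname{ord}\,\mu(\tau,\nu+z\xi),\qquad rk^G(\pi)=rk^M(\tau)+\dim a_M^{G*}.\tag{2}$$

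**1.3** Let $\psi$ be a non-degenerate character of $U_0$. We choose the splitting and the Weyl group representatives compatibly with $\psi$, as in [Sh2, §3]. The functor $\operatorname{Hom}_{U_0}(\cdot,\psi)$ is exact. For $\rho$ irreducible, $\operatorname{Hom}_{U_0}(i_P^G\rho,\psi)$ has dimension one if $\rho$ is $\psi$-generic, and is zero otherwise. We refer to this as Rodier's theorem [R].

For $\psi$-generic $\tau$, the space $\operatorname{Hom}_{U_0}(i_P^G\tau_\nu,\psi)$ is spanned by a functional $\Omega(\nu,\tau)$ which is holomorphic in $\nu$. Let $w$ represent $w_0^Gw_0^M$, the product of the longest Weyl group elements, and let $t(w)$ be left translation by $w$. The local coefficient is defined by

$$\Omega(\nu,\tau)=C_\psi(\nu,\tau)\,\Omega(w\nu,w\tau)\,t(w)\,J_{\overline P|P}(\tau_\nu).\tag{3}$$

The following identities hold up to non-zero constants [Sh1, §3], [Sh2, 3.5]:

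$$\mu(\tau,\nu)=C_\psi(\nu,\tau)\,C_\psi(w\nu,w\tau),\tag{4}$$

$$C_\psi(\nu,\tau)=\prod_{\alpha\in\Sigma(Q)-\Sigma(Q\cap M)}C_\psi^{N_\alpha}(\nu,\sigma).\tag{5}$$

In (5), $\sigma$ is any irreducible $\psi$-generic representation of $N$ with $\tau\subseteq i_{Q\cap M}^M\sigma$, and each pair $(N_\alpha,N)$ is conjugated into standard position.

For $P$ maximal, let $\tilde\alpha\in a_M^{G*}$ be the fundamental weight, normalized as in [Sh2]. For $\tau$ tempered one has, up to a monomial in $q^{\pm s}$,

$$C_\psi(s\tilde\alpha,\tau)=\prod_i\frac{L(1-is,\tau,r_i^\vee)}{L(is,\tau,r_i)}.\tag{6}$$

Here the $r_i$ are the components of the adjoint representation, and each $1/L$ is a polynomial in $q^{-s}$ [Sh2, (3.11), §7].

Consider the following property.

*(R) In $G$ and in each of its standard Levi subgroups, the local coefficients of $\psi$-generic tempered representations are holomorphic at every point of the negative chamber.*

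The hypothesis (TL) of [HM] says that the $L$-functions of generic tempered representations are holomorphic for $\Re s>0$. It implies (R), by (6) and by (5) with $Q=P$.

**1.4 Lemma:** *Assume (R). If $J(\tau,\nu)$ is $\psi$-generic, then $\mu(\tau,\cdot)$ is holomorphic at $\nu$.*

*Proof:* By Rodier's theorem $\tau$ is $\psi$-generic. By (3), $1/C_\psi(\cdot,\tau)$ is holomorphic at $\nu$. The image of $J_{\overline P|P}(\tau_\nu)$ is a $\psi$-generic subrepresentation of $i_{\overline P}^G\tau_\nu$. By exactness and uniqueness, the Whittaker functional $\Omega(w\nu,w\tau)t(w)$ does not vanish on it. Hence $1/C_\psi(\nu,\tau)\ne0$, and the first factor in (4) is holomorphic at $\nu$. The second is holomorphic by (R), because $w\nu$ lies in the negative chamber. ∎

---

**2.** Genericity plays no role in this section.

In **2.1** and **2.2**, $P=MU$ is a maximal proper standard parabolic subgroup and $\tau$ is a discrete series representation of $M$. Write $X(M)$ for the torus of unramified characters of $M$. The orbit $\mathcal O=\{\tau\otimes\chi:\chi\in X(M)\}$ is a torus with origin $\tau$, and its quotient by $X(G)$ has dimension one. We write the quotient map as
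$$x:\mathcal O\to\mathbb C^\times,\qquad x(\tau_{s\tilde\alpha})=q^{-cs}\quad(c>0).$$
The unitary members of $\mathcal O$ map onto the unit circle. On $\mathcal O$, the $\mu$-function is a rational function $\mu(x)$ with no pole on that circle.

The members of $\mathcal O$ are standard modules of $M$. For $\rho\in R(M)$, let $m(\rho,\tau')$ be the coefficient of $\tau'\in\mathcal O$ when $\rho$ is expanded in standard modules. Put

$$\Lambda_n(\rho)=\sum_{\tau'\in\mathcal O}m(\rho,\tau')\,x(\tau')^n\qquad(n\ge0).$$

The form $\Lambda_n$ is invariant under twisting by $X(G)$.

*It also vanishes on all properly induced representations.* By **1.1**, it suffices to check this on a representation induced from $\delta_\lambda$, where $\delta$ is a tempered representation of a proper Levi subgroup of $M$ and $\lambda$ is real. Conjugating $\delta_\lambda$ does not change the class of the induced representation [BZ, 2.9], so we may take $\lambda$ in the closed positive chamber. Induction in stages through the centralizer of $\lambda$ then gives a sum of standard modules, none of which is essentially square-integrable.

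**2.1 Lemma:** *For every sufficiently large $n$ there is $f_n\in C_c^\infty(G)$ such that*
$$f_n(1)=0,\qquad \operatorname{tr}\pi(f_n)=\Lambda_n(j_P^G\pi)\quad\text{for all }\pi\in R(G).$$

*Proof:* The trace Paley–Wiener theorem [BDK, 1.2] says that a linear form on $R(M)$ is the trace of a function in $C_c^\infty(M)$ if two conditions hold. It must be supported on finitely many Bernstein components, and it must be a regular function of $\chi$ on each family induced from $\rho\otimes\chi$, with $\rho$ an irreducible representation of a standard Levi subgroup of $M$ and $\chi$ unramified. Both conditions hold for $\Lambda_n$: the families of twists on $M$ itself give Laurent polynomials, and the others give zero. So $\Lambda_n(\rho)=\operatorname{tr}\rho(\phi_n)$ for some $\phi_n\in C_c^\infty(M)$.

Choose $a\in T_M$, killed by $X(G)$, with $|\beta(a)|_F<1$ for all $\beta\in\Sigma(P)$. It acts on $\tau'\in\mathcal O$ by $\omega\,x(\tau')^\ell$, for a constant $\omega\neq0$ and an integer $\ell\ge1$. Hence $\Lambda_{n+k\ell}$ is the trace of $\omega^{-k}\phi_n*a^k$. We may keep $0\le n<\ell$. It is therefore enough to fix $\phi\in C_c^\infty(M)$ and to find, for all large $k$, a function $f$ with $f(1)=0$ and $\operatorname{tr}\pi(f)=\operatorname{tr}(j_P^G\pi)(\phi*a^k)$.

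This is Casselman's computation [C2]. Take a compact open subgroup with an Iwahori factorization $K=K^-K_MK^+$ along $P$, such that $\phi$ is bi-invariant under $K_M$ and $a$ is positive [C1, 1.4.4]. Here $h\in M$ is called *positive* if $hK^+h^{-1}\subseteq K^+$ and $h^{-1}K^-h\subseteq K^-$. Let $e_K$ be the idempotent of $K$, and put $\mathsf T_h=e_Khe_K$. By linearity we may assume $\phi=e_{K_M}ge_{K_M}$ with $g\in M$. For large $k$, the elements $ga^{k-1}$ and $h=ga^k$ are positive and $h\notin K$. The factorization of $K$ then gives
$$\mathsf T_h=\mathsf T_{ga^{k-1}}\mathsf T_a=\mathsf T_a\mathsf T_{ga^{k-1}}.$$

Let $(\pi,E)$ have finite length. The projection $E^K\to(E_U)^{K_M}$ is onto, it intertwines $\mathsf T_h$ with $e_{K_M}he_{K_M}$, and $\mathsf T_a$ is nilpotent on its kernel [C1, 3.3, 4.1]. By the displayed identity, $\mathsf T_h$ is nilpotent on the kernel too. So $\mathsf T_h$ and $e_{K_M}he_{K_M}$ have the same trace, and $f=\delta_P(h)^{-1/2}\mathsf T_h$ has the required properties, $\delta_P$ being the modulus character. ∎

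**2.2 Proposition:** *Let $s_0>0$ and $\nu=s_0\tilde\alpha$. Suppose that the integers $m(j_P^G\pi,\tau_\nu)$, for $\pi$ in the discrete series of $G$, are non-negative and not all zero. Then $\mu(\tau,s\tilde\alpha)$ has a simple pole at $s_0$.*

*Proof:* Harish-Chandra's Plancherel formula [W, VIII.1.1] reads

$$f(1)=\sum_{(M',\mathcal O')}c(\mathcal O')\int_{\mathcal O'}\mu(\delta,0)\,\operatorname{tr}(i_{P'}^G\delta)(f)\,d\delta,\qquad c(\mathcal O')>0.$$

The sum runs over the conjugacy classes of pairs in which $\mathcal O'$ is an orbit of discrete series of $M'$ under unitary unramified twists, and $d\delta$ is an invariant measure. Only finitely many pairs belong to a given Bernstein component [W, VIII.1.2].

Apply the formula to $f_n$, and let $M'\ne G$. By the geometric lemma [BZ, 2.12], the class of $j_P^Gi_{P'}^G\delta$ is a sum of representations induced from the Levi subgroups $M\cap uM'u^{-1}$, for certain Weyl group elements $u$. The form $\Lambda_n$ kills such a term unless $M\subseteq uM'u^{-1}$. Since $M$ is maximal, this forces $M=uM'u^{-1}$, and the term is then $u\delta$. It contributes only if $u\delta\in\mathcal O$.

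Thus a single pair with $M'\neq G$ remains, namely the one containing $\tau$. By the invariance of $\mu$, it contributes a positive multiple of the mean of $\mu(x)x^n$ over the unit circle, with a factor independent of $n$. For $M'=G$ the integrand is constant on each orbit.

Since $f_n(1)=0$, the residue theorem gives, for all large $n$,

$$\sum_{0<|y|<1}\operatorname{Res}_{x=y}\bigl(\mu(x)x^{n-1}\bigr)=-\sum_{y\in\mathbb C^\times}A(y)\,y^n,\tag{7}$$

where

$$A(y)=\sum_\pi c_\pi\sum_{x(\tau')=y}m(j_P^G\pi,\tau').$$

Here $\pi$ runs over representatives of the orbits of discrete series of $G$, the $c_\pi$ are positive, and only finitely many terms are non-zero.

A pole of order $k$ at $y$ contributes to the left side of (7) the product of $y^n$ with a polynomial in $n$ of degree $k-1$. The sequences $n^ky^n$ are linearly independent on any tail of the integers. Hence $\mu$ has a simple pole at $y$ whenever $A(y)\ne0$.

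Take $y=x(\tau_\nu)$. The $\tau'$ occurring in $A(y)$ have the form $\tau_\nu\otimes\chi$ with $\chi\in X(G)$, and
$$m(j_P^G\pi,\tau_\nu\otimes\chi)=m(j_P^G(\pi\otimes\chi^{-1}),\tau_\nu).$$
If this number is non-zero, then $\pi\otimes\chi^{-1}$ has unitary central character, so it is in the discrete series. By hypothesis, all terms of $A(y)$ are therefore non-negative and one is positive. ∎

**2.3** For an irreducible representation $\rho$ of a standard Levi subgroup $M$, let $e(\rho)\in a_M^*$ be the element for which $\rho_{-e(\rho)}$ has unitary central character. For a simple root $\alpha$, let $P^\alpha=M^\alpha U^\alpha$ be the maximal standard parabolic subgroup that omits $\alpha$. Let $u_\alpha$ be the unit vector in the direction of $\tilde\alpha$.

Casselman's criterion [W, III.1.1] concerns an irreducible $\pi$ with unitary central character. It says that $\pi$ is in the discrete series if and only if $e(\rho)\in\mathbb R_{>0}u_\alpha$ for every $\alpha$ and every irreducible subquotient $\rho$ of $j_{P^\alpha}^G\pi$.

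Let $\mathcal D$ be the finite set of discrete series representations of $G$ with a given supercuspidal support. Assume that $\mathcal D$ is non-empty and that its members are not supercuspidal. Let $d>0$ be the minimum of $\|e(\rho)\|$ over all $\pi\in\mathcal D$, all $\alpha$, and all irreducible subquotients $\rho$ of $j_{P^\alpha}^G\pi$.

The next lemma is a variant of the extremal exponent argument in the Langlands classification. The idea of reaching the discrete series by successive inductions of corank one goes back to Silberger [Si].

**Lemma:** *Every $\rho$ attaining this minimum is essentially square-integrable.*

*Proof:* We have $e(\rho)=du_\alpha$, and we check Casselman's criterion in $M^\alpha$. Let $\beta\ne\alpha$ be a simple root. Let $\rho'$ be an irreducible subquotient of the Jacquet module of $\rho$ along $P^\beta\cap M^\alpha$. The vector $\eta=e(\rho')-du_\alpha$ is a multiple of the orthogonal projection $\bar\beta$ of $\beta$ on $a^*_{M^\alpha\cap M^\beta}$. We must show that it is a positive multiple.

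By transitivity, $\rho'$ also occurs in a Jacquet module of some irreducible subquotient $\rho''$ of $j_{P^\beta}^G\pi$. So $\langle e(\rho'),u_\beta\rangle=\|e(\rho'')\|\ge d$, and
$$\langle\eta,u_\beta\rangle\ge d\,(1-\langle u_\alpha,u_\beta\rangle)>0.$$
Since $\langle\bar\beta,u_\beta\rangle>0$, the lemma follows. ∎

We can now prove the part of the results of [H1] that is needed.

**2.4 Theorem:** *If $\pi$ is in the discrete series of $G$, then $o^G(\pi)=rk^G(\pi)$. If $\pi$ is tempered, then $o^G(\pi)\le rk^G(\pi)$.*

*Proof:* We prove the first assertion by induction on the semisimple rank. Both sides vanish if $\pi$ is supercuspidal.

Otherwise let $\mathcal D$ be the set of discrete series representations with the same support as $\pi$. Choose $P=P^\alpha$ and $\rho$ attaining the minimum in **2.3**. Then $\rho=\tau_\nu$, with $\tau$ in the discrete series of $M$ and $\nu=du_\alpha$.

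Let $\pi'$ be any discrete series representation of $G$. If $\pi'\notin\mathcal D$, then $m(j_P^G\pi',\tau_\nu)=0$. If $\pi'\in\mathcal D$, only the subquotients of $j_P^G\pi'$ with $e=\nu$ can contribute to this coefficient. By **2.3** they are essentially square-integrable, so they are themselves standard modules. The coefficient is therefore the Jordan–Hölder multiplicity of $\tau_\nu$ in $j_P^G\pi'$. It is non-negative, and it is positive for some $\pi'$.

By **2.2**, $\mu(\tau,\cdot)$ has a simple pole at $\nu$. Now (2) and the induction hypothesis give
$$o^G(\pi)=o^M(\tau)+1=rk^M(\tau)+1=rk^G(\pi).$$

If $\pi$ is tempered, embed it in $i_P^G\delta$ with $\delta$ in the discrete series. As $\mu(\delta,\cdot)$ is regular at $0$, (2) gives $o^G(\pi)\le o^M(\delta)=rk^M(\delta)\le rk^G(\pi)$. ∎

---

**3.** We now show that (R) always holds. This was first proved in [HO].

**3.1** Let $Q=NV$ be standard, and let $\sigma$ be a unitary $\psi$-generic supercuspidal representation of $N$. Each absolute coroot of $G$ restricts to a linear form on $a_N^*$. For $\alpha\in\Sigma(Q)$, the coroots of $N_\alpha$ restrict to integer multiples of the form $x_\alpha\in\mathbb R_{>0}\alpha^\vee$ with $x_\alpha(\tilde\alpha)=1$. Those restricting to $ix_\alpha$ are the weights of the representation $r_i$ attached to $(N_\alpha,N)$.

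We use Shahidi's results on supercuspidal representations [Sh2, §7, especially 7.3–7.6]. The functions $L(s,\sigma,r_i)$ and $L(s,\sigma,r_i^\vee)$ have the same real poles, and there are two cases.

* No $L(s,\sigma,r_i)$ has a real pole.
* Exactly one has a real pole. Its index $\epsilon$ is $1$ or $2$, and the pole is simple and lies at $s=0$. The group $\operatorname{Norm}_{N_\alpha}(N)/N$ then has a non-trivial element $s_\alpha$, which fixes $\sigma$ and acts on $a_N^*$ as the reflection in $\alpha$.

In the second case put $\gamma_\alpha=\epsilon x_\alpha$. This form is the restriction of an absolute coroot. Let $\Phi$ be the set of all $\pm\gamma_\alpha$.

Write $\sim$ for equality up to a factor that is holomorphic and non-vanishing near the real points. In the second case, (6) and (4) give

$$C_\psi^{N_\alpha}(\lambda,\sigma)\sim\frac{\gamma_\alpha(\lambda)}{1-\gamma_\alpha(\lambda)},\qquad \mu^{N_\alpha}(\sigma,\lambda)\sim\frac{\gamma_\alpha(\lambda)^2}{1-\gamma_\alpha(\lambda)^2}.\tag{8}$$

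In the first case both functions are $\sim1$.

We also use the inductive step of the Langlands–Shahidi method [Sh2, 4.1], in its endoscopic form [A]. Suppose that $r_2\ne0$. There is a quasi-split group $G'$, with maximal Levi subgroup $N$, whose coroots are the coroots of $N_\alpha$ that restrict into $2\mathbb Zx_\alpha$. The function $L(s,\sigma,r_2)$ is the first $L$-function, relative to $(G',N)$, of a unitary twist of $\sigma$. One may have to pass to central extensions here, which changes neither the root systems nor the Weyl groups.

The next lemma refines Silberger's root system [Si, 3.5]. It replaces the case-by-case study of labels in [HO].

**3.2 Lemma:** *The set $\Phi$ is a reduced crystallographic root system in its span.*

*Proof:* There is at most one element of $\Phi$ on each ray. By (8), $\Phi$ is determined by the poles of the functions $\mu^{N_\beta}(\sigma,\cdot)$. Since $s_\alpha$ fixes $\sigma$, it preserves $\Phi$. It remains to show that $s_\alpha\gamma-\gamma\in\mathbb Z\gamma_\alpha$ for all $\gamma\in\Phi$.

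Put $H=N_\alpha$ if $\epsilon=1$, and $H=G'$ if $\epsilon=2$. In both cases all coroots of $H$ restrict into $\mathbb Z\gamma_\alpha$, and the first $L$-function relative to $(H,N)$ has a pole at $0$. By **3.1** applied to $H$, some element $u$ of the absolute Weyl group of $H$ preserves $a_N^*$ and acts on it as the reflection in $\alpha$.

Let $y$ be an absolute coroot of $G$ restricting to $\gamma$. As $u$ is a product of reflections in roots of $H$, the difference $uy-y$ is an integral combination of coroots of $H$. Restricting to $a_N^*$ gives the claim. ∎

**3.3 Proposition:** *Every quasi-split group $G$ has property (R).*

*Proof:* Let $\tau$ be a $\psi$-generic tempered representation of $M$. Embed it in a representation induced from a discrete series representation $\delta$ of a standard Levi subgroup $M'\subseteq M$. Embed $\delta$ in $i_{Q\cap M'}^{M'}\sigma_\lambda$, with $\sigma$ unitary supercuspidal and $\lambda\in a_N^{M'*}$. By Rodier's theorem $\sigma$ is $\psi$-generic.

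By **3.2** there is a complex reductive Lie algebra $\mathfrak h$ with Cartan subalgebra $a^*_{N,\mathbb C}$ and root system $\Phi$. Let $\Phi'$ be the set of roots vanishing on $a_{M'}^*$. Let $\mathfrak m$ be the reductive subalgebra spanned by $a^{M'*}_{N,\mathbb C}$ and the root spaces of $\Phi'$. Write $\mathfrak m_k$ for the $k$-eigenspace of $\operatorname{ad}\lambda$ in $\mathfrak m$. By (8) and **2.4**,

$$\#\{\gamma\in\Phi':\gamma(\lambda)=1\}-\#\{\gamma\in\Phi':\gamma(\lambda)=0\}=o^{M'}(\delta)=\dim a_N^{M'*}.$$

In other words, $\dim\mathfrak m_1=\dim\mathfrak m_0$.

We apply a standard argument from Bala–Carter theory; its relation to poles of $\mu$ is the subject of [H2]. The space $\mathfrak m_1$ consists of nilpotent elements, and there are finitely many nilpotent orbits. So one orbit contains a non-empty open subset of $\mathfrak m_1$. For $e$ in this subset, comparing tangent spaces gives $\mathfrak m_1\subseteq[\mathfrak m,e]$, hence $\mathfrak m_1=[\mathfrak m_0,e]$.

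Thus $\operatorname{ad}e:\mathfrak m_0\to\mathfrak m_1$ is bijective. By duality for a non-degenerate invariant form, so is $\operatorname{ad}e:\mathfrak m_{-1}\to\mathfrak m_0$. Choose $f\in\mathfrak m_{-1}$ with $[e,f]=2\lambda$. Then $(e,2\lambda,f)$ defines a homomorphism $\mathfrak{sl}_2\to\mathfrak m$, whose image commutes with $a_M^*$.

By (5) and (8),
$$C_\psi(\nu,\tau)\sim\prod_\gamma\frac{\gamma(\lambda+\nu)}{1-\gamma(\lambda+\nu)},$$
where $\gamma$ runs over the roots in $\Phi$ that are positive on $a_M^{*+}$. Group these roots by their restriction $\xi$ to $a_M^*$. Each group spans a weight space of $a_M^*$ in $\mathfrak h$, which is an $\mathfrak{sl}_2$-module. On an irreducible summand of dimension $2b+1$, the eigenvalues of $\lambda$ are $-b,-b+1,\dots,b$. This summand contributes the telescoping product

$$\prod_{k=-b}^{b}\frac{\xi(\nu)+k}{1-\xi(\nu)-k}=\pm\frac{\xi(\nu)+b}{\xi(\nu)-b-1}.$$

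In the negative chamber $\xi(\nu)<0$, so the product has no pole there. The same argument applies to every standard Levi subgroup in place of $G$. ∎

---

**4.** Property (R) is now available, either from **3.3** or, under the hypothesis (TL), from **1.3**. The two remaining steps follow the strategy of [HM, §2] and [M].

**4.1 Proposition:** *Let $\pi$ be an irreducible $\psi$-generic representation of $G$ with the same supercuspidal support as a discrete series representation $\delta$. Then $\pi$ is tempered.*

*Proof:* Write $\pi=J(\tau,\nu)$, with $\tau$ a tempered representation of $M$. By **1.4**, $\mu(\tau,\cdot)$ is holomorphic at $\nu$. So (2) and **2.4** give

$$rk^G(\pi)=rk^G(\delta)=o^G(\delta)=o^G(\pi)\le o^M(\tau)\le rk^M(\tau)=rk^G(\pi)-\dim a_M^{G*}.$$

Hence $M=G$. The central character of $\pi$ is that of $\delta$, so it is unitary and $\nu=0$. ∎

**4.2 Theorem:** *Let $P=MU$ be a standard parabolic subgroup of the quasi-split group $G$, let $\tau$ be a generic tempered representation of $M$, and let $\nu\in a_M^{*+}$. Then $J(\tau,\nu)$ is generic if and only if $i_P^G\tau_\nu$ is irreducible.*

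*Proof:* If $i_P^G\tau_\nu$ is irreducible, it equals $J(\tau,\nu)$ and is generic by Rodier's theorem.

Conversely, suppose that $\pi=J(\tau,\nu)$ is $\psi$-generic for some $\psi$, and that $i_P^G\tau_\nu$ is reducible. By Rodier's theorem $\pi$ occurs in it only once. So there is another irreducible subquotient $J(\tau',\nu')$, attached to some $P'=M'U'$, and $\nu'<\nu$ by **1.1**.

Choose standard parabolic subgroups $Q\subseteq P_1\subseteq P'$, with Levi factors $N\subseteq M_1\subseteq M'$, such that
$$\tau'\subseteq i_{P_1\cap M'}^{M'}\delta,\qquad \delta\subseteq i_{Q\cap M_1}^{M_1}\sigma,$$
where $\delta$ is in the discrete series and $\sigma$ is supercuspidal.

The supercuspidal support of $\pi$ is that of $J(\tau',\nu')$, namely $\sigma_{\nu'}$. Hence $\pi$ is a subquotient of $i_Q^G\sigma_{\nu'}$ [BZ, 2.9]. It is therefore a subquotient of $i_{P_1}^G\delta'_{\nu'}$, for some irreducible subquotient $\delta'$ of $i_{Q\cap M_1}^{M_1}\sigma$.

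By Rodier's theorem $\delta'$ is $\psi$-generic. It has the same supercuspidal support as $\delta$, so it is tempered by **4.1** applied to $M_1$. Consequently $i_{P_1}^G\delta'_{\nu'}$ is a direct sum of standard modules $i_{P'}^G\tau''_{\nu'}$. One of them has $\pi$ as a subquotient, and **1.1** gives $\nu\le\nu'$. This contradicts $\nu'<\nu$. ∎
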